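\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{keyidea}[theorem]{Key Idea}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\level}{level}
\newcommand{\Insert}{\texttt{Insert}}
\newcommand{\LazyInsert}{\texttt{LazyInsert}}
\newcommand{\Reveal}{\texttt{Reveal}}
\newcommand{\Parse}{\texttt{Parse}}
\newcommand{\Coarsen}{\texttt{Coarsen}}

\title{A short proof that random spanning trees\\ can be generated exactly in almost-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schild proved that a random spanning tree of a weighted graph with $m$ edges can be sampled exactly in $m^{1+o(1)}\beta^{o(1)}$ expected time, where $\beta$ is the ratio of the largest weight to the smallest. We give a short proof of this theorem, with the stronger bound $m\cdot e^{O(\sqrt{\log m\log\log m})}\log^2(2\beta)$.

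Our algorithm maintains a tree whose edges are random walks and adds vertices to it one at a time. A Laplacian solver reveals only the parts of the walks that are needed. The graph never changes, so the sets used to shortcut the walks are computed once. Their analysis is elementary and makes no use of the effective resistance metric.
\end{abstract}

\section{Introduction}

This paper is about solving the following problem exactly in almost-linear time:

\begin{quote}
The input is a connected undirected graph $G$ with $n$ vertices, $m$ edges and positive edge weights $c_e$. Output a random spanning tree, where the chance of each tree is proportional to the product of its weights.
\end{quote}

Write $\beta=\max_e c_e/\min_e c_e$. The known algorithms are of three kinds:

\begin{itemize}
\item Algorithms based on determinants and effective resistances. They take $O(n^{\omega})$ time \cite{CMN96} or $\Ot(n^{4/3}m^{1/2}+n^2)$ time \cite{DKPRS17}.
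\item Algorithms that read the tree off a random walk in $G$ \cite{A90,B89,W96}. Skipping parts of the walk with Laplacian solvers \cite{KM09,MST15} led to Schild's bound of $m^{1+o(1)}\beta^{o(1)}$ \cite{S18}.
\item Markov chains on spanning trees. The down-up walk comes within total variation distance $\ep$ of the target in $O(m\log m\log(m/\ep))$ time \cite{ALOVV21}. It is simple but not exact, and the general conversion of \cite{GLMP24} makes it exact only at quadratic cost.
\end{itemize}

To our knowledge, Schild's argument is the only existing proof that exact sampling is possible in almost-linear time. We give a much shorter one.

\begin{theorem}\label{thm:main}
A random spanning tree of $G$ can be sampled from exactly the distribution above in expected time
\[
m\cdot e^{O(\sqrt{\log m\log\log m})}\log^2(2\beta)\ \le\ m^{1+o(1)}\beta^{o(1)}.
\]
\end{theorem}

The outside results used in the proof are a Laplacian solver, dynamic trees and Cayley's formula. No lemma of \cite{S18} is used. The second theorem of \cite{S18}, on approximate sampling with arbitrary weights, follows in a few lines (Appendix \ref{sec:apx}).

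\subsection{Relation to earlier techniques}

Sampling the exit of a walk from a set with a Laplacian solver is due to \cite{KM09}. From \cite{S18} we take the word \emph{shortcutter} for such a set, the use of level sets of hitting probabilities as shortcutters, and the idea of solving a new system at each use. Obtaining exact samples from an approximate solver, by raising the precision on demand, is credited there to Propp.

Our insertion step is an analogue for trees of Cao's partial loop erasure \cite{C22}, which erases the loops of one walk along a growing sequence of vertex sets. It is also related to the lifting of trees from Schur complements in \cite{DPPR17}. Walks are sampled coarsely and then filled in by \cite{AHSS21}. Dynamic Schur complement algorithms choose terminals at random, cut stored walks at new terminals, and turn overloaded vertices into terminals \cite{DGGP19,CGHPS20}; we do all three. Our jump chain is a discrete walk on spheres \cite{M56}, and we find its sets with a count-min sketch \cite{CM05}.

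\section{Algorithm Overview}

Schild's algorithm samples part of the tree, contracts and deletes the corresponding edges, and repeats. Each round changes the graph and damages the shortcutters. Most of that proof goes into choosing what to sample next and repairing the damage. We avoid both tasks by never conditioning on edges.

\begin{keyidea}[Trees of walks]
Maintain a random tree on a set $X$ of terminals, in which each terminal is joined to its parent by a walk in $G$. To add a terminal $v$, it is enough to cut the existing walks at $v$ and to run one new random walk from $v$ to $X$. Once every vertex is a terminal, the walks are single edges.
\end{keyidea}

The terminals may be added in any order. We choose sets $V=X_0\supseteq X_1\supseteq\cdots$, each smaller than the last by a factor $K=n^{o(1)}$, and add the smallest set first. There are about $n/K^j$ new walks that start in $X_j\setminus X_{j+1}$. Each of them should therefore reach $X_{j+1}$ using about $K^jm/n$ work, up to a factor $n^{o(1)}$.

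\begin{keyidea}[Shortcutters that are used twice]
Let $Z$ be a random subset of $X_j$ of density about $1/K$. For $a\in X_j\setminus Z$, let $S_a$ consist of the vertices from which a walk is more likely than not to hit $a$ before $Z$. Whenever the walk is at $a$, skip to its exit from $S_a$. The walk meets about $K$ vertices of $X_j$ before $Z$, and it uses the shortcutter of each one at most twice on average.
\end{keyidea}

The same count shows that each vertex lies in about $K$ of the sets $S_a$. So few of these sets are large, and we form $X_{j+1}$ by adding their centers to $Z$. The work needed to reach $X_{j+1}$ is then $O(K\log n)$ times the work needed to reach $X_j$. We lose a factor $O(\log n)$ on each of $\log_K n$ levels, which is $n^{o(1)}$ in total.

A skipped piece of a walk may pass through a vertex that later becomes a terminal. So we keep a record of each piece.

\begin{keyidea}[Lazy walks]
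Store a skipped piece as its two endpoints and the set that confines it. When a vertex of that set becomes a terminal, two linear systems give the probability that the piece visits it. This happens only $n^{o(1)}$ times to each piece.
\end{keyidea}

\section{Preliminaries}

Arithmetic operations and fair random bits have unit cost, and $\Ot$ hides powers of $\log n$. We assume that $G=(V,E)$ is simple, that $n\ge3$, and that $1\le c_e\le\beta$. Parallel edges can be merged at the start and chosen among at the end. This multiplies $\beta$ by at most $m$, which does not affect Theorem \ref{thm:main}. Fix a root $r\in V$. For $S\subseteq V$, let $\vol(S)$ be the sum of the unweighted degrees of its vertices.

\subsection{Random walks and Laplacian solvers}

Let $d(u)=\sum_v c_{uv}$. The random walk steps from $u$ to $v$ with probability $p(u,v)=c_{uv}/d(u)$. The \emph{weight} $p(\omega)$ of a finite walk $\omega$ is the product of the probabilities of its steps. For $S\subseteq V-r$, $x\in V$ and $y\notin S$, let $H_S(x,y)$ be the total weight of the walks from $x$ to $y$ that have at least one step and all interior vertices in $S$. This is the probability that a random walk from $x$ is at $y$ at the first positive time when it is outside $S$.

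\begin{theorem}[\cite{ST14}]\label{thm:solver}
Let $A$ be a positive definite, symmetric, diagonally dominant matrix of order at most $n$ with $s$ nonzero entries. Given a vector $w$ and $\ep\in(0,1/2)$, one can compute in expected time $\Ot(s\log(1/\ep))$ a vector $z$ that satisfies $\|z-A^{-1}w\|_A\le\ep\|A^{-1}w\|_A$ with probability at least $1/2$.
\end{theorem}

\begin{proposition}\label{prop:solve}
Let $S\subseteq V-r$ and $b\ge1$. Each of the following can be computed with guaranteed additive error $2^{-b}$ in expected time $\Ot(\vol(S)(b+\log\beta))$:
\begin{compactitem}
\item (Row) for a given $x\in S$, the values $H_S(x,y)$ for all $y\notin S$ adjacent to $S$;
\item (Column) for a given $B\subseteq V\setminus S$, the values $\sum_{y\in B}H_S(x,y)$ for all $x\in S$.
\end{compactitem}
Moreover, a random walk from any vertex hits $r$ within $2mn^2\beta$ steps in expectation.
\end{proposition}

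\begin{proof}
Let $L_S$ be the submatrix of the Laplacian with rows and columns in $S$. Conditioning on the first step gives $H_S(x,y)=\mathbf 1_x^TL_S^{-1}(c_{uy})_{u\in S}$ for $x\in S$, so each task is one linear system in $L_S$. For any $z\in\mathbb R^S$, extended by zero, Cauchy--Schwarz along a path from $v$ to $r$ gives $z_v^2\le n\,z^TL_Sz$. Hence $\|L_S^{-1}\|\le n^2$. Also $\|L_S\|\le2m\beta$. So a small residual certifies a small error. Run the solver with $\ep=2^{-b}/\mathrm{poly}(n\beta)$ and repeat until the residual is small enough. Finally, the vector of expected hitting times is $L_{V-r}^{-1}d$, and $\|d\|\le2m\beta$.
\end{proof}

\subsection{Trees}

Cayley's formula says that $\sum_T\prod_i q_i^{\deg_T(i)-1}=(\sum_i q_i)^{k-2}$, where $T$ ranges over the trees on $k\ge2$ labeled vertices. In a rooted tree, vertex $i$ has $\deg_T(i)-1$ children, except that the root has one more. This gives the following statement, which is trivial when $Y$ is empty.

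\begin{proposition}\label{prop:cayley}
Let $q$ be a probability distribution on $Y\cup\{r\}$, where $r\notin Y$. If each $y\in Y$ independently draws a parent from $q$, then the result is a tree directed toward $r$ with probability $q(r)$.
\end{proposition}

We also use dynamic trees \cite{ST83}. They maintain a rooted forest under linking, cutting and finding the root of a vertex, in $O(\log n)$ amortized time per operation.

\section{Structure of the Argument and the Proof of Theorem \ref{thm:main}}

We now state one lemma for each key idea and deduce the theorem. The lemmas are proved in Sections \ref{sec:insert}, \ref{sec:shortcutters} and \ref{sec:lazy}, which are independent of one another.

\subsection{Growing a tree of walks}

\begin{definition}[$X$-trees]
Let $r\in X\subseteq V$. An \emph{$X$-tree} assigns to each $x\in X-r$ a walk $\omega_x$, its \emph{arc}, from $x$ to a vertex of $X$, its \emph{parent}. Arcs have no interior vertex in $X$, and following parents must lead from every vertex to $r$. The distribution $\mu_X$ gives an $X$-tree probability proportional to $\prod_x p(\omega_x)$.
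\end{definition}

If a walk visits $v$, its \emph{head} is the part up to the first visit and its \emph{tail} is the part from the last visit on. The following routine adds a vertex $v\notin X$ to an $X$-tree.

\medskip
\noindent$\Insert(v)$
\begin{compactenum}
\item Run a random walk $\omega_v$ from $v$ until it hits $X$.
\item Call $x\in X$ \emph{safe} if none of the arcs leading from $x$ to $r$ visits $v$.
\item Go through the arcs that visit $v$, in a fixed order of their starting vertices, and then $\omega_v$. The first of their tails that ends at a safe vertex becomes the arc of $v$.
\item Replace each old arc that visits $v$ by its head, and add $v$ to $X$.
\end{compactenum}

\begin{lemma}\label{lem:insert}
$\Insert(v)$ turns a sample from $\mu_X$ into a sample from $\mu_{X+v}$.
\end{lemma}

\subsection{Choosing the order and the shortcutters}

\begin{definition}[Hierarchies and their costs]
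A \emph{hierarchy} consists of sets $V=X_0\supseteq\dots\supseteq X_\ell=\{r\}$ and a \emph{shortcutter} $S_a$ for each $a\ne r$. The vertices $a\in X_j\setminus X_{j+1}$ have \emph{level} $j$, and they must satisfy $a\in S_a\subseteq V\setminus X_{j+1}$.

The \emph{jump chain} moves from $a\neq r$ to the first vertex outside $S_a$ on a random walk from $a$. This jump has \emph{cost} $\vol(S_a)$. Let $C_j$ be the maximum, over all starting vertices, of the expected total cost of the jumps made until the chain is in $X_j$.
\end{definition}

The parameters are
\[
K=\bigl\lceil e^{\sqrt{\ln n\ln\ln n}}\bigr\rceil,\qquad \ell=\lfloor\log_Kn\rfloor+1,\qquad D=\lceil64K\ln(2n)\rceil,\qquad M=216DK.
\]

\begin{lemma}\label{lem:hierarchy}
In expected time $\Ot(Mm\log(2\beta))$ one can construct a random hierarchy with the following properties for all $j$:
\begin{compactitem}
\item (Size) $|X_j-r|\le n/K^j$.
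\item (Sparsity) $|S_a\cap X_j|\le M$ for every $a$ of level $j$.
\item (Cost) $\E[C_j]\le(3D)^jMm/n$.
\end{compactitem}
\end{lemma}

\subsection{Inserting without writing down the walks}

\begin{lemma}\label{lem:lazy}
Fix a hierarchy that satisfies Sparsity, and let $W=\sum_{v\ne r}C_{\level(v)+1}$. Start from $X=\{r\}$ and apply $\Insert$ to all other vertices in a fixed order of nonincreasing level. The resulting $V$-tree can be sampled exactly in expected time $\Ot(M^3W\log^2(2\beta))$.
\end{lemma}

\subsection{The exact sampler}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Build a hierarchy with Lemma \ref{lem:hierarchy}. Sample a $V$-tree with Lemma \ref{lem:lazy} and output its arcs.

\textbf{Correctness.} The only $\{r\}$-tree is the empty one. By Lemma \ref{lem:insert}, the output has distribution $\mu_V$ for every outcome of the hierarchy. The arcs of a $V$-tree are single edges, so $V$-trees are the spanning trees directed toward $r$. The weight of such a tree $T$ is $\prod_{e\in T}c_e/\prod_{x\ne r}d(x)$, and the denominator does not depend on $T$.

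\textbf{Runtime.} By Size and Cost,
\[
\E[W]\le\sum_{j<\ell}\frac n{K^j}\,(3D)^{j+1}\frac{Mm}n\le 3DM\ell\,(3D/K)^{\ell}\,m .
\]
Since $3D/K=O(\log n)$, each of $D$, $M$ and $(3D/K)^\ell$ is $e^{O(\sqrt{\log n\log\log n})}$. The bound follows.
\end{proof}

\section{Inserting a vertex}\label{sec:insert}

\begin{proof}[Proof of Lemma \ref{lem:insert}]
Let $Y\subseteq X-r$ be the set of vertices whose arcs visit $v$. Let $F$ record the heads of these arcs together with all the other arcs, and let $p(F)$ be the product of their weights. The other arcs form a forest on $X$ with roots $Y\cup\{r\}$. The safe vertices are those in the component of $r$. For $y\in Y\cup\{r\}$, let $q(y)$ be the probability that a random walk from $v$ first hits $X$ in the component of $y$.

\textbf{The distribution of $F$.} To recover the $X$-tree from $F$, we must continue the head of each $y\in Y$ by a walk from $v$ stopped on $X$. The weight of a continuation is its probability as a random walk. Send each $y$ to the root of the component in which its continuation ends. The continuations give an $X$-tree exactly when this map is a tree on $Y\cup\{r\}$ directed toward $r$. By Proposition \ref{prop:cayley}, the probability of $F$ is therefore proportional to $p(F)\,q(r)$.

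\textbf{The distribution of the new arc.} Condition on $F$, and suppose that $Y\ne\emptyset$. The continuations are independent random walks conditioned on the tree event, so at least one of them ends at a safe vertex. Both the tree event and the choice in step 3 depend only on the components in which the continuations end. Hence the new arc is the tail of a random walk from $v$ conditioned to hit $X$ at a safe vertex. This also holds if $Y=\emptyset$, since then every vertex is safe and the tail of $\omega_v$ is chosen.

Let $g$ be the total weight of the closed walks at $v$ that avoid $X$, including the walk with no steps. Let $\tau$ be a walk from $v$ to a safe vertex with no interior vertex in $X+v$. Given $F$, the new arc is $\tau$ with probability $g\,p(\tau)/q(r)$.

\textbf{Combining the two.} The factor $q(r)$ cancels, and $g$ depends only on $X$ and $v$. So the pair $(F,\tau)$ has probability proportional to $p(F)p(\tau)$. These pairs are exactly the $(X+v)$-trees.
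\end{proof}

\section{Computing the shortcutters}\label{sec:shortcutters}

We build the hierarchy one level at a time. Suppose that $X=X_j$ has been built and that $|X-r|\le k:=n/K^j$. We repeat the following routine until it returns a set $X'$ with $|X'-r|\le k/K$, and then put $X_{j+1}=X'$.

\medskip
\noindent$\Coarsen(X,k)$
\begin{compactenum}
\item Let $Z$ contain $r$ and each other vertex of $X$ independently with probability $1/(8K)$.
\item Choose $\lceil\log_2n\rceil$ independent, uniformly random colorings of $X\setminus Z$ with $16D$ colors. For each color class $B$ and each $v\in V$, estimate to within $1/8$ the probability that a random walk from $v$ hits $B$ before $Z$.
\item For $a\in X\setminus Z$, let $U_a$ be the set of vertices at which the estimate for the class of $a$ exceeds $3/8$ in every coloring. Let $R_a$ be the connected component of $a$ in $G[U_a]$.
\item \emph{Promote} $a$ if $\vol(R_a)>Mm/k$ or $|R_a\cap X|>M$.
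\item Let $X'$ consist of $Z$ and the promoted vertices. For $a\in X\setminus X'$, let $S_a=R_a\setminus X'$.
\end{compactenum}

\begin{proof}[Proof of Lemma \ref{lem:hierarchy}]
Size and Sparsity hold by construction, and $X_\ell=\{r\}$ because $K^\ell>n$. Consider one call to $\Coarsen$. For $a\in X\setminus Z$, let $\phi_a(v)$ be the probability that a random walk from $v$ hits $a$ before $Z$, counting time zero. Put $\Delta=\max_v\sum_a\phi_a(v)$.

\textbf{Walks meet few vertices of $X$.} Let $N_v$ be the number of distinct vertices of $X$ that a walk from $v$ visits before $Z$. Then $\sum_a\phi_a(v)=\E[N_v\mid Z]$. Drawing the walk first and $Z$ second shows that $\Pr[N_v\ge t]\le e^{-t/(8K)}$, so $\E[e^{N_v/(16K)}]\le2$. By Jensen's inequality,
\[
e^{\E[\Delta]/(16K)}\le\sum_v\E\bigl[e^{\E[N_v\mid Z]/(16K)}\bigr]\le 2n .
\]
Hence $\E[\Delta]\le D/4$.

\textbf{Few vertices are promoted.} Fix $Z$ with $\Delta\le D$, and fix $v$. At most $8D$ vertices $a$ have $\phi_a(v)>1/8$. Consider any other $a$. If $v\in U_a$, then in every coloring the walk from $v$ hits the class of $a$ before $Z$ with probability more than $1/4$. The other members $a'$ of that class must then satisfy $\sum_{a'}\phi_{a'}(v)>1/8$. This sum has mean at most $1/16$, independently for each coloring. By Markov's inequality, $\Pr[v\in U_a]\le 2^{-\lceil\log_2n\rceil}\le1/n$.

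So each vertex lies in at most $8D+1\le9D$ of the sets $U_a$ in expectation, and $r$ lies in none. Therefore $\E\sum_a\vol(R_a)\le18Dm$ and $\E\sum_a|R_a\cap X|\le9Dk$. The expected number of promoted vertices is at most $27Dk/M=k/(8K)$.

\textbf{A call succeeds with probability at least $1/2$.} We have $\Pr[\Delta>D]\le1/4$. Since $\E|Z-r|\le k/(8K)$, the preceding bound and Markov's inequality give $\Pr[\Delta\le D\text{ and }|X'-r|>k/K]\le1/4$. This proves the claim. It follows that $\E[\Delta]\le D/2$ for the successful call, whatever the lower levels are.

\textbf{Cost.} Let $a$ have level $j$. A jump from $a$ ends either in $X'$ or at a vertex $u\notin U_a$, and in the latter case $\phi_a(u)\le1/2$. Shortcutters of level at most $j$ are disjoint from $X'\supseteq Z$, so the underlying walk does not meet $Z$ before the jump chain reaches $X'$. Thus, before reaching $X'$, the chain started at $v$ visits $a$ with probability at most $\phi_a(v)$, and after each visit it returns with probability at most $1/2$. It therefore makes at most $2\Delta$ jumps from vertices of level $j$ in expectation.

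Each of these jumps costs at most $Mm/k$. Reaching $X_j$, at the start and after each of these jumps, costs at most $C_j$ in expectation. Hence
\[
C_{j+1}\le C_j+2\Delta\,(C_j+K^jMm/n).
\]
The lower levels determine $C_j$, so $\E[C_{j+1}]\le(D+1)\E[C_j]+DK^jMm/n$. Since $C_0=0$ and $K\le3D$, the Cost bound follows by induction.

\textbf{Runtime.} Step 2 needs one Column computation (Proposition \ref{prop:solve}) on $V\setminus(B\cup Z)$ for each of the $\Ot(D)$ classes $B$. Membership in $U_a$ can then be tested in $O(\log n)$ time. Find $R_a$ by a search from $a$ that stops as soon as the volume found exceeds $Mm/k$. There are at most $k$ searches, so they take $\Ot(Mm)$ time together. The expected number of calls over all levels is at most $2\ell=O(\log n)$.
\end{proof}

\section{Simulating the insertions}\label{sec:lazy}

We now prove Lemma \ref{lem:lazy}. We first describe the simulation as if the values $H_S(x,y)$ were known exactly, and then account for precision.

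\subsection{Bridges}

A \emph{bridge} $(x,S,y)$, with $y\notin S$, stands for a hidden walk from $x$ to $y$ that has at least one step and whose interior lies in the \emph{region} $S$. Each such walk $\omega$ has probability $p(\omega)/H_S(x,y)$. A bridge with empty region is an \emph{edge}. An \emph{open bridge} $(x,S,*)$ stands for a random walk from $x\in S$ stopped when it leaves $S$, and we put $H_S(x,*)=1$. There are two operations on a bridge $(x,S,y)$, open or not.

\medskip
\noindent$\Reveal(S')$, for $S'\subseteq S$, samples the vertex $u$ occupied by the hidden walk at the first positive time when it is outside $S'$. If $u\notin S$, the walk ends there and the bridge becomes $(x,S',u)$. Otherwise the bridge splits into $(x,S',u)$ and a \emph{remainder} $(u,S,y)$. Weights multiply under concatenation. So, given $u$, the pieces are independent bridges, and
\begin{equation}\label{eq:reveal}
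\Pr[u]=\frac{H_{S'}(x,u)f(u)}{H_S(x,y)},\qquad
f(u)=\begin{cases}H_S(u,y)&\text{if }u\in S,\\ 1&\text{if }u\notin S\text{ and }y\in\{u,*\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The denominator is the sum of the numerators. The function $f$ takes one Column computation on $S$, or none if the bridge is open. We will always have either $x\in S'$, when $H_{S'}(x,\cdot)$ takes one Row computation on $S'$, or $S'=\emptyset$, when it equals $p(x,\cdot)$.

\medskip
\noindent$\Parse$, for $x\in S$, calls $\Reveal(S\cap S_x)$ and then parses the remainder, if there is one. All these calls share the same $f$. The result is a list of bridges of the form $(a,S\cap S_a,u)$. Their starting points $a$ lie in $S$ and are consecutive states of the jump chain along the hidden walk. The \emph{cost} of the parse is the sum of their $\vol(S_a)$.

\subsection{Lazy insertion}

\begin{invariant}\label{inv}
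Each arc is stored as a list of bridges. Given everything revealed so far, their hidden walks are independent and have the distributions above. Each stored bridge is either an edge or of the form $(a,S,y)$ with $a\in S\subseteq S_a\setminus X$.
\end{invariant}

\noindent$\LazyInsert(v)$
\begin{compactenum}
\item $\Parse$ the open bridge $(v,V\setminus X,*)$ and store the result as $\omega_v$.
\item Call $\Reveal(S-v)$ on each stored bridge $(a,S,y)$ with $v\in S$ and $a\ne v$.
\item Replace each stored bridge $(v,S,y)$ by $(v,S-v,y)$.
\item Now $v$ occurs only at ends of bridges. Carry out steps 2--4 of $\Insert(v)$ on the lists.
\item Call $\Reveal(\emptyset)$ on the first bridge of the arc of $v$. $\Parse$ the remainder, if there is one.
\end{compactenum}

\medskip
Step 3 discards the part of a hidden walk before its last visit to $v$. This part is a closed walk at $v$, so it belongs to no head or tail. Since weights multiply, what is left is distributed as the bridge $(v,S-v,y)$. Step 4 looks only at revealed data. After it, no region contains $v$, and only one stored bridge starts at $v$. Step 5 replaces that bridge by bridges of the required form. Thus Invariant \ref{inv} is maintained and $\LazyInsert$ simulates $\Insert$ exactly. When $X=V$, every bridge is an edge and the tree is known.

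\begin{proposition}\label{prop:work}
Let $P$ be the total cost of all parses. The sets on which Row and Column computations are made have total volume $O(MP)$. All other work takes $O(MP)$ operations on balanced search trees and dynamic trees.
\end{proposition}

\begin{proof}
The Row computations made by parses have total volume at most $P$. Follow a bridge $(a,S,y)$ created by a parse, identifying it with its first piece whenever step 2 splits it. Say that it is \emph{touched} when a vertex $v$ of its current region is inserted. At that moment $a\notin X$, so $\level(v)\ge\level(a)$ and $v\in S_a\cap X_{\level(a)}$. By Sparsity, the bridge is touched at most $M$ times.

A touch causes at most two computations in step 2. It causes one more, for $f$ in step 5, if the arc of $v$ begins with a part of this bridge. All three are on subsets of $S_a$. There are no other Row or Column computations. Scanning the edges at $v$ in step 5 costs at most $\vol(S_v)$, which is part of the cost of step 1.

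For each vertex, keep a list of the bridges whose regions contain it. Store each arc in a balanced search tree, which gives the arc and position of any bridge and allows heads and tails to be split off. Keep the parent pointers in a dynamic tree. Once the arcs that visit $v$ have been cut, a vertex is safe exactly when its root is $r$. This takes $O(\vol(S_a))$ operations each time a bridge starting at $a$ is created, touched or discarded.
\end{proof}

\subsection{Precision and runtime}

To sample from \eqref{eq:reveal}, we compare a uniform number $\xi\in[0,1]$ with the at most $n$ cumulative probabilities. We keep one global precision $b$, initially $1$. We read $b$ bits of $\xi$ and apply Proposition \ref{prop:solve} with error $2^{-b}$. If the error bounds leave the outcome undecided, we double $b$, recompute the two vectors in use, and try again with the same $\xi$. Every outcome is therefore the one that exact values would give.

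Call an integer $\lambda\ge1$ \emph{good} for a run of the algorithm if the following hold:
\begin{compactitem}
\item (Parses) Each parse made while inserting a vertex $v$ costs at most $3\lambda C_{\level(v)+1}$.
\item (Denominators) Each call to $\Reveal$ has $H_S(x,y)\ge2^{-\lambda}$.
\item (Margins) There are at most $2^\lambda$ calls to $\Reveal$. In each of them, $\xi$ is at distance at least $2^{-\lambda}$ from every cumulative probability.
\end{compactitem}
Let $\Lambda$ be the least good integer. It does not depend on the random choices of the solver.

\begin{proposition}\label{prop:tail}
$\Pr[\Lambda>\lambda]\le\beta\,n^{O(M\ell)}\,2^{-\lambda}$ for every integer $\lambda\ge1$.
\end{proposition}

\begin{proof}
Since the simulation is exact, we may imagine that the walks $\omega_v$ are drawn in advance and that $\Reveal$ reads from them. Extend each of them until it hits $r$, and let $N$ be their total length. Then $\E[N]\le2mn^3\beta$ by Proposition \ref{prop:solve}. Every bridge is a segment that starts at one of these $N$ positions. Given that a walk is still running at a fixed time, its continuation is a random walk. Hence, if an event has probability at most $\delta$ for a random walk from any vertex, then it occurs from some position with probability at most $\delta\,\E[N]$.

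\textbf{Parses.} From any vertex, the cost of reaching $X_j$ exceeds $2C_j$ with probability at most $1/2$. A single jump from outside $X_j$ costs at most $C_j$. Restart the count each time it passes $2C_j$; it is then at most $3C_j$. So the total exceeds $3\lambda C_j$ with probability at most $2^{-\lambda}$. A parse made while inserting $v$ follows the jump chain from some position, and it jumps only from vertices outside $X\supseteq X_{\level(v)+1}$. The condition thus fails with probability at most $\ell\,2^{-\lambda}\E[N]$.

\textbf{Denominators.} Open bridges have denominator $1$. By induction over the algorithm, every other bridge passed to $\Reveal$ has a region of the form $(S_{a_1}\cap\dots\cap S_{a_t})\setminus X$. Here $t\ge1$, the set $X$ is an initial segment of the insertion order, and each $a_i$ lies in $S_{a_1}\cap\dots\cap S_{a_i}$. All the $a_i$ of level $j$ lie in $S_a\cap X_j$, where $a$ is the first of them. By Sparsity there are at most $M\ell$ distinct $a_i$. So the regions come from a fixed family of at most $n^{M\ell+1}$ sets.

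For each set $S$ in this family, a random walk from $x$ exits at a vertex $y$ with $H_S(x,y)<2^{-\lambda}$ with probability at most $n2^{-\lambda}$. The condition thus fails with probability at most $n^{M\ell+2}2^{-\lambda}\E[N]$.

\textbf{Margins.} Stored bridges are disjoint segments, so each of steps 1, 2 and 5 makes at most $N$ calls per insertion. The expected number of calls is at most $3n\E[N]$. Each call draws a fresh $\xi$, which is too close to a cumulative probability with probability at most $2n2^{-\lambda}$. By Markov's inequality and a union bound, the condition fails with probability at most $(2n+1)2^{-\lambda}\cdot3n\E[N]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lazy}]
Exactness was shown above, so it remains to bound the time. Each insertion makes at most two parses, so $P\le6\Lambda W$. At precision $b\ge\Lambda+\log_2n+O(1)$, the cumulative probabilities in \eqref{eq:reveal} are known to within $O(n2^{\Lambda-b})$. Hence $b$ never exceeds $O(\Lambda+\log n)$. There are $O(2^\Lambda)$ bridges, so each data structure operation takes $O(\Lambda+\log n)$ time. Each of the $\Ot(\Lambda)$ doublings of $b$ causes two extra computations on sets of volume at most $2m$, and $m\le\sum_{v\ne r}\vol(S_v)\le W$.

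By Propositions \ref{prop:solve} and \ref{prop:work}, the expected time given all the numbers $\xi$ is therefore
\[
\Ot\bigl(M\Lambda W(\Lambda+\log\beta)\bigr).
\]
Proposition \ref{prop:tail} gives $\E[\Lambda^2]=O\bigl((M\ell\log n+\log\beta)^2\bigr)=\Ot(M^2\log^2(2\beta))$. The lemma follows.
\end{proof}

\appendix

\section{Approximate sampling with arbitrary weights}\label{sec:apx}

Schild also removes the dependence on $\beta$ at the price of a small error, by treating one range of weights at a time. Because Theorem \ref{thm:main} is polylogarithmic in $\beta$, that reduction no longer needs its ball-growing step.

\begin{theorem}
For any positive weights and any $\ep\in(0,1)$, a spanning tree within total variation distance $\ep$ of the target distribution can be sampled in expected time $m^{1+o(1)}\log^2(2/\ep)$.
\end{theorem}

\begin{proof}
Let $\rho=m^2/\ep$. Repeat the following until every edge is decided. Let $w$ be the largest weight of an undecided edge. Let $F$ and $F'$ be the sets of undecided edges of weight at least $w/\rho$ and at least $w/\rho^2$, respectively. Use Theorem \ref{thm:main} to sample a spanning tree of each component of $F'$ in the current minor, ignoring loops. Contract the sampled edges of $F$ and delete the rest of $F$. At the end, output the contracted edges.

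\textbf{Runtime.} Each call has weight ratio at most $\rho^2$. An edge of $F'\setminus F$ belongs to $F$ in the next round, so each edge takes part in at most two calls. Sorting and union-find handle the rest.

\textbf{Error.} We use two standard facts \cite{LP16}. Conditioning on the presence or absence of an edge amounts to contracting or deleting it. A non-loop edge $e$ is present with probability $c_e/\kappa$, where $\kappa$ is the minimum of $\sum_{uv}c_{uv}(z_u-z_v)^2$ over $[0,1]$-valued vectors $z$ that equal $0$ and $1$ at the two ends of $e$.

Expose the edges in order of decreasing weight, and couple the algorithm with an exact sample for as long as the two agree. When $e\in F$ is exposed, the exact sample includes it with probability $c_e/\kappa$. The algorithm includes it with probability $c_e/\kappa'$, where $\kappa'$ omits the edges outside $F'$. These edges have weight less than $c_e/\rho$, so $c_e\le\kappa'\le\kappa\le\kappa'+mc_e/\rho$. The two probabilities differ by at most $m/\rho$, and both are zero for a loop. The coupling therefore fails with probability at most $m^2/\rho=\ep$.
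\end{proof}

\end{document}
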